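\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\VSP}{\mathrm{VSP}}
\newcommand{\length}{\mathrm{length}\,}
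\numberwithin{equation}{section}

\title[A short proof of the Takagi--Zucconi theorem]
{A short proof of the Takagi--Zucconi theorem on varieties of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Zucconi attach a quartic form to a general rational curve of degree
$d\geq 6$ on the quintic del Pezzo threefold. They show that a blow-up of the
threefold injects onto a component of the variety of power sums of this quartic
confined in a White surface. We give a short proof. It starts from the
observation that the White surface and the cluster of conics through a general
point are both linear sections of $\mP^{d-3}\times\mP^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Varieties of power sums and Mukai's theorem}~

The ground field is $\mC$. We write $\check W$ for the dual of a vector space $W$
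and $\mP_*W$ for the space of its lines. The elements of $W$ are linear forms on
$\check W$. The Waring problem for a quartic $F\in S^4W$ asks for the ways of
writing $F$ as a sum of their fourth powers.

\begin{defn}[\cite{TZ}]
Let $S\subset\mP_*W$ be a subvariety. The {\em variety of power sums of $F$
confined in $S$}, denoted by $\VSP(F,n;S)$, is the closure in $\Hilb^n\mP_*W$ of
the locus of sets of $n$ distinct points $[w_1],\dots,[w_n]\in S$ such that
$F=w_1^4+\dots+w_n^4$.
\end{defn}

Mukai \cite{Mu1,Mu2} proved that, for a general ternary quartic $F$, the variety
$\VSP(F,6;\mP^2)$ is a prime Fano threefold of genus twelve. The six linear forms
of a decomposition correspond to the six conics through a point. This threefold
is birational to the quintic del Pezzo threefold blown up along a rational
quintic curve. Takagi and Zucconi \cite{TZ} found what happens when the quintic
curve is replaced by one of higher degree.

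\subsection{Marked conics and the main result}\label{sub:main}~

Let $B\subset\mP^6$ be the smooth quintic del Pezzo threefold. A smooth rational
curve $C\subset B$ of degree $d$ is {\em balanced} if
$\sN_{C/B}\simeq\sO_{\mP^1}(d-1)^{\oplus2}$. Such curves form a smooth open subset
of the Hilbert scheme, of dimension $2d$. By a {\em general} balanced curve we
mean a general member of any one of its components. The curves of
\cite[\S2.2]{TZ} are of this kind, as we check independently in Section
\ref{sec:exist}.

Let $C$ be a general balanced curve of degree $d\geq6$. We shall see that its
bi-secant lines $\beta_i$ are finite in number and mutually disjoint. Let
$f\colon A\to B$ be the blow-up along $C$, with exceptional divisor $E_C$. Let
$\tA\to A$ be the blow-up along the strict transforms $\beta'_i$ of the $\beta_i$.

\begin{defn}
A {\em marked conic} is a pair $q=(\overline q,\eta)$ of a conic
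$\overline q\subset B$ and a subscheme $\eta\subset\overline q\cap C$ of length
two. The space of marked conics is denoted by $\sH_2$. Let
\[
\sU_2\subset A\times\sH_2,\qquad \widetilde\sU_2\subset\tA\times\sH_2
\]
be the strict transforms of $\{(b,q)\mid b\in\overline q\}\subset B\times\sH_2$.
The fibers of $\sU_2\to\sH_2$ are the {\em conics on $A$}. The fiber of
$\widetilde\sU_2$ over $a\in\tA$ is the {\em cluster of conics attached to $a$}.
Finally, $\sD_2\subset\sH_2\times\sH_2$ is the reduced divisorial part of the
locus of pairs of conics on $A$ which meet.
\end{defn}

In \cite{TZ}, $\sU_2$ is obtained from the Hilbert scheme of $A$, and
$\widetilde\sU_2$ is a blow-up of $\sU_2$. Both are integral, so they agree with
the strict transforms above.

We embed $S^4W$ in $S^2W\otimes S^2W$ by $w^4\mapsto w^2\otimes w^2$. A quartic
then defines its {\em polar map} $S^2\check W\to S^2W$. The following is the main
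theorem of \cite{TZ} (Theorems 1.3.3 and 2.5.12 there), together with the
assertions needed to state it.

\begin{thm}\label{thm:main}
Let $C\subset B$ be a general balanced curve of degree $d\geq6$, and set
$n:=\binom{d-1}{2}$.
\begin{enumerate}[$(1)$]
\item $\sH_2$ is the blow-up of $S^2C\simeq\mP^2$ at the $\binom{d-2}{2}$ points
$[\beta_i\cap C]$. Let $h$ be the pull-back of a line and $e_i$ the exceptional
curves. The complete linear system $|(d-3)h-\sum e_i|$ embeds $\sH_2$ in a
projective space $\check\mP^{d-3}=\mP_*W$.
\item $\sD_2$ is cut out by a form $D$ of bidegree $(2,2)$, unique up to scalar.
The induced map $S^2W\to S^2\check W$ is invertible, and its inverse is the polar
map of a quartic $F_4\in S^4W$.
\item $\widetilde\sU_2\to\tA$ is finite and flat of degree $n$, and the resulting
morphism $\Phi\colon\tA\to\Hilb^n\check\mP^{d-3}$ is injective.
\item $\Ima\Phi$ is an irreducible component of $\VSP(F_4,n;\sH_2)$.
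\end{enumerate}
\end{thm}

\begin{rem}
The linear system in (1) is called $|D_l|$ in \cite{TZ}. Property (2) is the
relation $P_{\widetilde D_q}(F_4)=H_q^2$ of \cite[\S2.5]{TZ}. It determines $F_4$,
so our quartic is theirs. They introduce $F_4$ by regarding $D$ as the
polarization of a quartic $\check F_4$ and taking the dual form in the sense of
\cite{Dol}. The symmetry of $D$ in its two arguments does not by itself make it a
polarization, and the inverse of a polar map need not be a polar map (see
\cite{BCH}). We therefore prove the existence of $F_4$ directly, and we make no
use of $\check F_4$.
\end{rem}

\subsection{Earlier work and the method}~

The only proof we know is that of \cite{TZ}, whose plan is kept in the revised
version \cite{TZ2}. It uses the projections of $B$ from points, lines and conics,
including three types of flops, and a series of inductive degenerations of $C$.
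It then classifies the conics on $A$ and studies those on $\tA$. It ends with a
case analysis of $n$ mutually intersecting conics. We replace these steps as
follows.

\begin{itemize}
\item A conic is the zero scheme of a section $s$ of a bundle of rank two.
Marking it amounts to factoring $s_{|C}=\eta w$ with $\eta$ a binary quadric.
Hence $\sH_2$ and the general cluster are complete intersections in
$\mP^{d-3}\times\mP^2$. B\'ezout's theorem, adjunction and the Koszul complex then
give their numerical and cohomological properties.
\item Two conics meet when a determinant vanishes. Dividing this determinant by
the resultant of the markings gives $D$.
\item The generality statements, including the finiteness statement at
{\em every} point of $B$, come from a single dimension count.
\item One $2\times3$ matrix extends the clusters across both blow-ups.
\item Assertion (4) is a tangent space computation inside $T_bB$.
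\end{itemize}

No result of \cite{TZ,TZ2} is used, but several ideas are theirs. These are the
objects themselves, the statement of Proposition \ref{prop:bir}, and the plan of
deducing flatness from finiteness and the Cohen--Macaulay property. They also use
the orthogonality of the conics through a point, following Mukai. The description
of conics by sections is in \cite{Il,Sa}. Determinantal equations for White
surfaces are classical (see \cite{Gi}). The matrix in \ref{sub:cluster} is the
usual one from linkage \cite{PS}. The proof of (4) is an infinitesimal form of the
fact that pairwise intersecting lines are concurrent or coplanar.

\subsection{Final remarks}~

The quartic $F_4$ is the Scorza quartic of a trigonal spin curve \cite{TZ3}. See
\cite{FI,CR1,CR2} for recent work on Scorza quartics. We do not treat that
application, nor the conjecture of \cite{TZ} that $\Phi$ is an isomorphism onto
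$\VSP(F_4,n;\sH_2)$.

\section{Conics on $B$ meeting a rational curve of degree $d$ twice}

This section proves Theorem \ref{thm:main}. In \ref{sub:B} and \ref{sub:C} we
collect what we need about $B$ and $C$. Assertion (1) is proved in \ref{sub:H2},
assertion (3) in \ref{sub:cluster}, and assertions (2) and (4) in \ref{sub:VSP}.

\subsection{Review of lines and conics on $B$}\label{sub:B}~

We have $B=G(2,V)\cap\mP^6$ with $\dim V=5$. Thus $-K_B=\sO_B(2)$, and $B$ is an
intersection of quadrics containing no plane. Let $U_b\subset V$ be the subspace
corresponding to $b\in B$, and let $\sE$ be the dual of the tautological
subbundle. We regard $s\in\check V$ as a section of $\sE$. The sections vanishing
at $b$ form the three-dimensional space $U_b^\perp$. We quote two classical facts.

\begin{prop}\label{prop:known}
\begin{enumerate}[$(1)$]
\item \textup{\cite{FN}} The Hilbert scheme of lines on $B$ is $\mP^2$, and the
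projection $\varphi\colon\mP\to B$ from the universal line is finite of degree
three. A line has normal bundle $\sO^{\oplus2}$ or $\sO(1)\oplus\sO(-1)$. The
lines of the second kind, called {\em special}, form a conic in $\mP^2$.
\item \textup{\cite[Proposition 1.2.2]{Il}, \cite[\S2]{Sa}} The zero scheme $q_s$
of any nonzero $s\in\check V$ is a conic, and $s\mapsto q_s$ identifies
$\mP_*\check V$ with the Hilbert scheme of conics. A general conic is smooth, and
a double line is supported on a special line.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:lin}
\begin{enumerate}[$(1)$]
\item If $s,s'$ are independent, then $s\wedge s'\in H^0(\sO_B(1))$ is nonzero.
\item Let $\xi\subset B$ have length two. If $\xi$ lies on no line of $B$, then
$\check V\to H^0(\sE_{|\xi})$ is onto, so $\xi$ lies on a unique conic. If $\xi$
lies on a line $l\subset B$, then the map has rank three. The conics containing
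$\xi$ then form a pencil with base locus $l$.
\item Let $\Sigma$ be the scheme of pairs $b\neq b'$ at which
$\check V\to\sE_b\oplus\sE_{b'}$ is not onto. Then $\Sigma$ is the smooth
irreducible fourfold parameterizing a line with two distinct points on it.
\item For independent $\tau,\nu\in T_bB$, the quadratic form
$Q_{\tau,\nu}(s):=ds_b(\tau)\wedge ds_b(\nu)$ on $U_b^\perp$ is nonzero.
\item There is a symmetric form $\Delta$ of bidegree $(2,2)$ on
$\check V\times\check V$ such that $\Delta(s,s')=0$ if and only if
$q_s\cap q_{s'}\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the conics of the pencil $\langle s,s'\rangle$ would cover $B$.

(2), (3) The rank is at least three. It equals three exactly when $\xi$ lies in a
plane $G(2,V_3)$ with $\dim V_3=3$. The line spanned by $\xi$ then lies in this
plane and in $\mP^6$, so it is $G(2,V_3)\cap B$. Conversely, every line of $G(2,V)$
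lies in such a plane. The same argument applies to pairs of points over any base
scheme, which gives (3).

(4) We have $T_bB\subset\Hom(U_b^\perp,\sE_b)$. By (2), the vectors of rank one are
tangent to the finitely many lines through $b$. After a change of basis of
$\langle\tau,\nu\rangle$, we may thus assume that $\tau$ has rank two. Write
$\tau=(x_1,x_2)$ and $\nu=(y_1,y_2)$ with linear forms $x_j,y_j$ on $U_b^\perp$.
The identity $x_1y_2=x_2y_1$ would make $\nu$ a multiple of $\tau$.

(5) Let $\omega_1,\omega_2,\omega_3\in\wedge^2\check V$ be the equations of
$\mP^6$. For independent $s,s'$, set $K:=\ker s\cap\ker s'$. The intersection
$q_s\cap q_{s'}$ is cut out in the plane $G(2,K)$ by the $\omega_j$, so it is
nonempty if and only if the $\omega_{j|K}$ are dependent. Fix a volume form on $V$.
The vector $v_j:=\omega_j\wedge s\wedge s'\in\wedge^4\check V=V$ lies in $K$ and
corresponds to $\omega_{j|K}$ under $\wedge^2\check K\simeq K$. Hence
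\[
v_1\wedge v_2\wedge v_3=\Delta(s,s')\,s\wedge s'\quad\text{in }
\wedge^3V=\wedge^2\check V.
\]
The function $\Delta$ is symmetric and has bidegree $(2,2)$. It is regular outside
a subset of codimension four, so it is a polynomial. It vanishes on dependent
pairs, because $\Delta(s,s')=\Delta(s,s'+ts)$ for all $t$.
\end{proof}

In particular, two distinct smooth conics share no subscheme of length two.

\subsection{General rational curves of degree $d$ on $B$}\label{sub:C}~

Fix a component $\sH$ of the space of balanced curves of degree $d$. The
following standard lemma is our only source of generality.

\begin{lem}\label{lem:count}
Let $m\leq d$. The morphism $(C,\xi)\mapsto\xi$, from the space of curves
$C\in\sH$ with a subscheme $\xi\subset C$ of length $m$ to $\Hilb^mB$, is smooth.
Hence, for a fixed constructible set $Y\subset\Hilb^mB$ and a general $C$,
\[
\dim\{\xi\in Y\mid\xi\subset C\}\leq\dim Y-2m.
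\]
If $Y$ is a smooth subvariety, then $Y\cap\Hilb^mC$ is smooth.
\end{lem}

\begin{proof}
The source is smooth of dimension $2d+m$. The target is smooth of dimension $3m$
at the curvilinear scheme $\xi$. Since $H^1(\sN_{C/B}(-\xi))=0$, the map
$H^0(\sN_{C/B})\to H^0(\sN_{C/B|\xi})$ is onto. The exact sequence
\[
0\to H^0(\sN_{\xi/C})\to H^0(\sN_{\xi/B})\to H^0(\sN_{C/B|\xi})\to0
\]
then shows that the differential is onto. The remaining assertions follow by
projecting the inverse image of $Y$ to $\sH$ and using generic smoothness.
\end{proof}

For the rest of this section, $d\geq6$ and $C\in\sH$ is general. We write
$\sO_C(k)$ for the line bundle of degree $k$ on $C$.

\begin{prop}\label{prop:gen}
\begin{enumerate}[$(1)$]
\item If $s,s'$ are independent, then $(s\wedge s')_{|C}\neq0$. Both summands of
$\sE_{|C}$ have degree at least three.
\item The bi-secant lines $\beta_i$ are finite in number, mutually disjoint and not
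special. The scheme $\beta_i\cap C$ consists of two reduced points $p_{i1},p_{i2}$.
\item $\Sigma\cap(C\times C)$ is reduced, and
$\sN_{\beta'_i/A}\simeq\sO(-1)^{\oplus2}$.
\item No conic contains both $\beta_i$ and the subscheme $2p_{ij}$ of $C$.
\item The conic through two general points of $C$ is smooth, and its
scheme-theoretic intersection with $C$ consists of these two points.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:count}, $C$ passes through six general points of $B$. A
hyperplane containing $C$ would therefore be general, and would cut out a smooth
del Pezzo surface. On it $C^2=d-2$, so $C$ moves in $d-1$ parameters. This would
give $2d\leq6+(d-1)$, which is false. So $C$ spans $\mP^6$, and the first assertion
follows from Lemma \ref{lem:lin} (1). Consequently, for a summand $\sO_C(k)$ of
$\sE_{|C}$, the kernel of $\check V\to H^0(\sO_C(k))$ has dimension at most one.
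Thus $k\geq3$.

(2), (4), (5) We apply Lemma \ref{lem:count} to the following sets $Y$. Note that
pairs of distinct intersecting lines depend on three parameters.
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
$\xi$ & $m$ & $\dim Y$\\
\hline\hline
on a line & 2 & 4\\
on a line, with $\xi$ non-reduced or the line special & 2 & 3\\
on a line & 3 & 5\\
two points on each line of a line pair & 4 & 7\\
the node of a line pair and a point on each line & 3 & 5\\
a point of a line pair and a tangent vector to it at the node & 3 & 5\\
\hline
two distinct points on a singular conic & 2 & 5\\
on a smooth conic & 3 & 7\\
\hline
\end{tabular}
\end{center}
The first row occurs finitely often on $C$, and the next five do not occur. This
gives (2). It also gives (4), since a conic as in (4) would be a line pair with
node $p_{ij}$. The last two rows occur in at most one parameter, which gives (5).

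(3) The reducedness follows from Lemmas \ref{lem:lin} (3) and \ref{lem:count}. The
bundle $\sN_{\beta'_i/A}$ has degree $-2$. It is the subsheaf of
$\sN_{\beta_i/B}\simeq\sO^{\oplus2}$ of sections whose values at $p_{i1},p_{i2}$ lie
in the direction of $C$. A nonzero global section of it would give a nonzero
tangent vector to $\Sigma\cap(C\times C)$, so there is none.
\end{proof}

Let $b\in B$ be any point. The map $U_b^\perp\otimes\sO_C\to\sE_{|C}$ is generically
onto by Proposition \ref{prop:gen} (1). Its kernel defines a morphism
\[
\pi_b\colon C\to\mP_*U_b^\perp\simeq\mP^2,
\]
which sends a general $c$ to the conic through $b$ and $c$. The coordinates of
$\pi_b$ are the sections $s\wedge s'$ with $s,s'\in U_b^\perp$, so the image spans the
plane. Let $\Lambda_b\subset B$ be the base scheme of these sections. Away from $b$
it is the fiber of $\Sigma\to B$ over $b$. We have $\deg\pi_b^*\sO(1)=d-\ell$, where
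$\ell:=\length(\Lambda_b\cap C)$.

\begin{prop}\label{prop:bir}
For every $b\in B$, the morphism $\pi_b$ is birational onto its image. The image
has degree $d$ if $b$ is general, and degree at least three if $b\in C$.
\end{prop}

\begin{proof}
Suppose that $\pi_b$ has degree $k\geq2$ onto a curve of degree $m$. Then $m\geq2$
and $km+\ell=d$. Set $\ell':=\min(\ell,2)$. Let $\xi\subset C$ be the union of $m$
general fibers of $\pi_b$ and a subscheme $\xi_0\subset\Lambda_b\cap C$ of length
$\ell'$. It has length $km+\ell'\leq d$ and moves in $m$ parameters on $C$.

We count such configurations in $B$, without reference to $C$. The pairs
$(b,\xi_0)$ with $\xi_0\subset\Lambda_b$ depend on at most $3+\ell'$ parameters. This
is clear if $\xi_0$ is reduced or is supported at $b$. Otherwise $\xi_0$ is a
tangent direction at a point $p$ with $(b,p)\in\Sigma$. All such directions form an
irreducible sixfold. The condition $\xi_0\subset\Lambda_b$ is nontrivial on it,
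because a general fiber of $\Sigma\to B$ is a smooth curve. Next, each of the $m$
fibers consists of $k$ points on a conic through $b$, and so depends on $2+k$
parameters. Lemma \ref{lem:count} gives
\[
m\leq3+\ell'+m(2+k)-2(km+\ell'),\quad\text{that is,}\quad \ell'+m(k-1)\leq3.
\]
As $d\geq6$, the only possibility is $k=2$, $m=3$, $\ell=0$. Then $\sE_{|C}$ is
$\pi_b^*T_{\mP^2}(-1)$, which is the pull-back under a double cover of a bundle of
rank two and degree three on $\mP^1$. It has a summand of degree at most two,
contrary to Proposition \ref{prop:gen} (1).

If $b$ is general, then no line through $b$ meets $C$, so $\ell=0$. Let $b\in C$.
The tangent vector to $C$ at $b$ has rank two in $\Hom(U_b^\perp,\sE_b)$, since no
line of $B$ is tangent to $C$. Hence $b$ contributes exactly $2$ to $\ell$. At most
one bi-secant line passes through $b$, and it contributes $1$ by Proposition
\ref{prop:gen} (3). Thus $d-\ell\geq d-3\geq3$.
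\end{proof}

\subsection{The surface $\sH_2$ as a complete intersection}\label{sub:H2}~

Set
\[
R:=H^0(\sO_C(2)),\qquad W:=H^0(\sE_{|C}(-2)).
\]
Then $\mP_*R=S^2C$, and we use the letter $\eta$ both for a binary quadric and for
its divisor. By Proposition \ref{prop:gen} (1), $\dim W=d-2$, and $\check V$ is a
subspace of codimension $d-3$ in $H^0(\sE_{|C})$.

The sections of $\sE_{|C}$ vanishing on $\eta$ are the products $\eta w$ with
$w\in W$, and they form a subbundle of $H^0(\sE_{|C})\otimes\sO_{\mP_*R}$. So the
scheme of marked conics is
\begin{equation}\label{eq:H2}
\sH_2=\{([s],[\eta])\mid s_{|\eta}=0\}
=\{([w],[\eta])\in\mP_*W\times\mP_*R\mid\eta w\in\check V\}.
\end{equation}
It is defined in $\mP^{d-3}\times\mP^2$ by $d-3$ equations of bidegree $(1,1)$. For
$q\in\sH_2$, we write $s=\eta w$ for the corresponding section. The class
$H:=\sO_{\sH_2}(1,1)$ is the pull-back of $\sO_{\mP_*\check V}(1)$.

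\begin{proof}[Proof of Theorem \textup{\ref{thm:main} (1)}]
The first description in (\ref{eq:H2}) presents $\sH_2$ as the projectivized kernel
of a $4\times5$ matrix on $S^2C$. By Lemma \ref{lem:lin} (2), the rank is four except
at the points $[\beta_i\cap C]$, where it is three. Near such a point, row and
column operations reduce the equations to $t_1g_1+t_2g_2=0$ with
$(t_1:t_2)\in\mP^1$. Here $g_1,g_2$ define the degeneracy scheme, which is a reduced
point by Proposition \ref{prop:gen} (3). Thus $\sH_2$ is the blow-up of $S^2C$ at
these points. In particular it is a complete intersection in $\mP_*W\times\mP_*R$.

By adjunction, $\sO_{\sH_2}(-1,d-6)=K_{\sH_2}=-3h+\sum e_i$. Therefore
$\sO_{\sH_2}(1,0)=(d-3)h-\sum e_i$. Its self-intersection is $\binom{d-3}2$ by
B\'ezout's theorem, so the number of the $e_i$ is
$(d-3)^2-\binom{d-3}2=\binom{d-2}2$. The terms $\sO(1-k,-k)$, $1\leq k\leq d-3$, of
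the Koszul complex have no cohomology, whence $H^0(\sO_{\sH_2}(1,0))=\check W$.

The scheme-theoretic fibers of $\sH_2\to\mP_*W$ are linear subspaces of $\mP_*R$.
If one contained a line, then $\check V$ would contain independent sections
$\eta w$ and $\eta'w$, whose wedge product vanishes on $C$. Hence the nonempty
fibers are reduced points, and the map is an embedding.
\end{proof}

\begin{nota}
For $b\in B$, let $Z_b\subset\sH_2$ be the subscheme defined by $s(b)=0$. For
$c\in C$, let $L_c\subset\sH_2$ be the strict transform of the line
$\{\eta(c)=0\}\subset S^2C$.
\end{nota}

The image of $L_c$ in $\mP_*\check V$ is $\pi_c(C)$, which spans $U_c^\perp$. Two such
spaces span $\check V$, so $V\to H^0(\sH_2,H)$ is injective.

\begin{lem}\label{lem:curves}
The only irreducible curves in $Z_b$ are $L_b$, if $b\in C$, and $e_i$, if
$b\in\beta_i$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lin} (2), $e_i\subset Z_b$ if and only if $b\in\beta_i$. Along any
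other curve in $Z_b$, the marking $\eta$ varies. If the markings have a common point
$c$, then the curve is $L_c$. Hence $U_c^\perp\subset U_b^\perp$ and $c=b$. If they
have none, then infinitely many of them are disjoint from $\Lambda_b$. Each of these
is mapped by $\pi_b$ to a reduced point, contrary to Proposition \ref{prop:bir}.
\end{proof}

\begin{prop}\label{prop:Zb}
Let $b\in B$ be general.
\begin{enumerate}[$(1)$]
\item $Z_b$ consists of $n$ reduced points $q_1,\dots,q_n$, and $H^2=n$.
\item The restriction maps
$S^2\check W\to H^0(\sO_{\sH_2}(2,0))\to H^0(\sO_{Z_b}(2,0))$ are isomorphisms. In
particular $w_1^2,\dots,w_n^2$ is a basis of $S^2W$.
\item The conics $\overline q_i$ are smooth, and any two meet only at $b$. Their
tangent lines at $b$ are distinct and span $T_bB$. The markings $\eta_i$ are reduced
and mutually disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $Z_b=\{\eta w\in U_b^\perp\}$ is finite by Lemma \ref{lem:curves}. It is
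defined in $\mP^{d-3}\times\mP^2$ by $d-1$ equations of bidegree $(1,1)$, so it is a
complete intersection of length $\binom{d-1}2=n$. For $1\leq k\leq d-1$, the sheaf
$\sO(2-k,-k)$ has no cohomology: use the second factor if $k\leq2$, and the first if
$k\geq3$. The Koszul complexes of $\sH_2$ and $Z_b$ now give the isomorphisms in (2).

The conics parameterized by a proper closed subset of $\sH_2$ do not cover $B$. So
$Z_b$ lies in the open set of marked conics satisfying Proposition \ref{prop:gen}
(5). Over this set the total space of the family of conics is smooth, so $Z_b$ is
reduced by generic smoothness. The $\overline q_i$ are distinct, since
$\eta_i=\overline q_i\cap C$. Hence no two of them share a subscheme of length two.

It remains to show that the tangent lines span $T_bB$. If they lay in a plane
$\langle\tau,\nu\rangle$, then $Q_{\tau,\nu}(s_i)=0$ for all $i$. By Lemma
\ref{lem:lin} (4) and Proposition \ref{prop:bir}, $\pi_b^*Q_{\tau,\nu}$ is a nonzero
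form of degree $2d$ on $C$. It would vanish at the $2n>2d$ points of the $\eta_i$.
\end{proof}

We close this subsection with two formulas. If $\eta(c)=0$ and $\tau$ is tangent to
$C$ at $c$, then
\begin{equation}\label{eq:ds}
ds_c(\tau)=d\eta_c(\tau)\,w(c).
\end{equation}
Thus Proposition \ref{prop:gen} (4) says that $w(p_{ij})\neq0$ for every $q\in e_i$.
Next, let a dot denote the derivative at $q\in e_i$ in a direction transverse to
$e_i$. Then $\dot\eta\in R/\mC\eta$ represents the point $q$ of the exceptional curve
$e_i=\mP_*(R/\mC\eta)$. So $\lambda_j(q):=\dot\eta(p_{ij})$, $j=1,2$, are independent
linear forms on $e_i$, and
\begin{equation}\label{eq:dot}
\dot s(p_{ij})=\lambda_j(q)\,w(p_{ij}).
\end{equation}

\subsection{The clusters attached to the points of $\tA$}\label{sub:cluster}~

We remove the curves of Lemma \ref{lem:curves} by applying the following
construction twice.

Let $X$ be a smooth threefold and $\Gamma\subset X$ a smooth curve, possibly
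disconnected. Let $Y\subset\Gamma\times\sH_2$ be an effective Cartier divisor. Let
$\sZ\subset X\times\sH_2$ be a closed subscheme which contains $Y$ and which, near
$Y$, is the zero scheme of a section $\sigma$ of a bundle $\sF$ of rank two. Let
$X'\to X$ be the blow-up along $\Gamma$, and $Y'\subset X'\times\sH_2$ the inverse
image of $Y$. The {\em residual scheme} $\sZ'\subset X'\times\sH_2$ is defined by the
zeroth Fitting ideal of $\sI_{Y'}/\sI_\sZ\sO_{X'\times\sH_2}$.

Outside $Y'$, the scheme $\sZ'$ is the inverse image of $\sZ$. Locally $Y'$ is defined
by a regular sequence $x,y$, where $x$ defines the exceptional divisor and $y$ extends
an equation of $Y$. Writing $\sigma=x\alpha+y\gamma$, we see that $\sZ'$ is defined by
the maximal minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\alpha_1&\alpha_2&-y\\ \gamma_1&\gamma_2&x\end{pmatrix},
\end{equation}
that is, by $\sigma_1$, $\sigma_2$ and $\alpha\wedge\gamma$. Let $a\in X'$ be given by a
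point $b\in\Gamma$ and a normal vector $\nu\neq0$. The fiber $\sZ'_a$ is contained in
$\sZ_b$ and agrees with it outside $Y_b$. Moreover,
\begin{equation}\label{eq:delta}
\sZ'_a\cap Y_b\ \text{ is the zero scheme of }\
\partial_\nu\sigma\wedge\gamma\in H^0\bigl(Y_b,\det\sF\otimes\sO(-Y)\bigr),
\end{equation}
and this section is linear in $\nu$.

\subsubsection{The first blow-up}
Take $X=B$, $\Gamma=C$ and $Y=\{(c,q)\mid\eta(c)=0\}$. Let $\sigma=s$ be the
tautological section of $\sF=\sE\boxtimes H$. On $C\times\sH_2$ we have
$\sigma=\eta w$, so we may take $y=\eta$, with $\gamma=w$ along $Y$. Let
$\sZ_A\subset A\times\sH_2$ be the residual scheme. The section (\ref{eq:delta}) is
\[
\delta_\nu=ds_c(\nu)\wedge w(c).
\]

\begin{lem}\label{lem:first}
Let $\nu$ be a nonzero normal vector to $C$ at $c$.
\begin{enumerate}[$(1)$]
\item $\delta_\nu$ does not vanish identically on $L_c$.
\item Suppose that $c=p_{ij}$ and that $\nu$ is not in the direction of $\beta_i$. Then
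$\delta_{\nu|e_i}$ is a quadratic form $\mu_j$, independent of $\nu$ up to scalar. The
forms $\mu_1,\mu_2$ have no common zero. In particular both are nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{eq:ds}), at a general point of $L_c$ the section $\delta_\nu$ is a nonzero
multiple of $Q_{\tau,\nu}(s)$. This nonzero quadratic form cannot vanish on the
irreducible curve $\pi_c(C)$, whose degree is at least three.

(2) On $e_i$, both $s$ and $w$ are linear, and $ds_c$ kills $T_c\beta_i$. By
(\ref{eq:ds}) and $w(c)\neq0$, we have $\mu_j(q)=0$ exactly when $ds_c$ has rank one,
that is, when $\overline q$ is singular at $p_{ij}$. Since $\beta_i$ is not special,
$\overline q$ is a pair of distinct lines and has only one singular point.
\end{proof}

By Lemmas \ref{lem:curves} and \ref{lem:first}, the only curves in the fibers of
$\sZ_A\to A$ are the $e_i$, over the points of $\beta'_i$.

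\subsubsection{The second blow-up}
Take $X=A$, $\Gamma=\bigcup\beta'_i$, $Y=\bigcup\beta'_i\times e_i$ and $\sZ=\sZ_A$. At
the points of $Y$ lying over $E_C$ we have $w\neq0$. So, near $Y$, we can form the
bundle $\sF'\subset\sF$ of sections whose restriction to $E_C\times\sH_2$ is a multiple
of $w$. In a local frame of $\sF$ with $w=(1,0)$, we have
$\sigma=(\eta+x\alpha_1,x\alpha_2)$, and $\sZ_A$ is defined by
\begin{equation}\label{eq:local}
(\eta+x\alpha_1,\ \alpha_2).
\end{equation}
These are the components of $\sigma$ as a section of $\sF'$. Hence the construction
applies. Let $\widetilde\sZ\subset\tA\times\sH_2$ be the residual scheme, and denote
the section (\ref{eq:delta}) by $\epsilon_\nu$.

\begin{lem}\label{lem:second}
For every nonzero normal vector $\nu$ to $\beta'_i$, the section $\epsilon_\nu$ is a
nonzero cubic form on $e_i$.
\end{lem}

\begin{proof}
Since $\det\sF'=\det\sF\otimes\sO(-E_C)$, its bidegree on $\beta'_i\times e_i$ is
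$(-1,2)$. We have $e_i^2=-1$ and $\sN_{\beta'_i/A}\simeq\sO(-1)^{\oplus2}$. Therefore
$\epsilon$ is a bundle map
\[
\sO_{\beta'_i}(-1)^{\oplus2}\to\sO_{\beta'_i}(-1)\otimes H^0(\sO_{e_i}(3)),
\]
which is given by a constant matrix. It suffices to find two independent cubics in its
image.

At the point of $\beta'_i$ over $p_{ij}$, take $\nu$ tangent to the fiber
$f^{-1}(p_{ij})$. On this fiber, the first entry of (\ref{eq:local}) is $\eta(p_{ij})$,
and the second is the section $\delta$ up to sign. So, up to a unit, the derivative of
(\ref{eq:local}) along $\nu$ is $(0,\mu_j)$. Its derivative transverse to $e_i$ is
$(\lambda_j,*)$. Hence $\epsilon_\nu$ is a nonzero multiple of $\lambda_j\mu_j$. The
cubics $\lambda_1\mu_1$ and $\lambda_2\mu_2$ are independent, because $\mu_1$ and $\mu_2$
are coprime quadrics.
\end{proof}

\subsubsection{Flatness and injectivity}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main} (3)}]
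By Lemma \ref{lem:second}, the fibers of $\widetilde\sZ\to\tA$ are finite. Locally
$\widetilde\sZ$ is defined in a smooth fivefold by two equations or by the minors of a
matrix (\ref{eq:matrix}). So it has pure codimension two and is Cohen--Macaulay
\cite[Theorem 18.18]{Ei}. Being finite over the smooth threefold $\tA$, it is flat
\cite[Theorem 18.16]{Ei}. Its general fiber is the reduced scheme $Z_b$ of length $n$.
By flatness it is the closure of its part over any dense open subset of $\tA$. Thus
$\widetilde\sZ=\widetilde\sU_2$, and $\Phi$ is defined.

Let $a\in\tA$, let $b\in B$ be its image, and set $Z:=\Phi(a)\subset Z_b$. We recover
$a$ from $Z$.

\smallskip\noindent
{\bf Step 1.} {\em The sections in $V\subset H^0(\sH_2,H)$ which vanish on $Z$ are
exactly those of $U_b$. In particular $Z$ determines $b$.}

Otherwise a three-dimensional subspace $V'\subset V$ vanishes on $Z$. The base locus of
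$V'$ consists of the marked conics with $s\in V'^\perp=\langle s_1,s_2\rangle$. Their
markings divide $(s_1\wedge s_2)_{|C}\neq0$, so they are finite in number. Hence the
fixed part $P$ of $V'$ is nonzero only if $V'^\perp$ is the pencil of conics containing
some $\beta_i$. In that case $P=e_i$ with multiplicity one, since
$\dot s\notin V'^\perp$ by (\ref{eq:dot}). The moving part $M:=H-P$ is nef, and $M^2$
equals $n$ or $n-3$ according as $P=0$ or $P=e_i$.

We have $\length(Z\cap e_i)\leq3$ for every $i$. Indeed, some nonzero form of degree at
most three on $e_i$ vanishes on $Z\cap e_i$: a linear form if $b\notin\beta_i$, and
$\mu_j$ or $\epsilon_\nu$ otherwise. Let $Z'$ be the finite base scheme of the moving
part. Since $\sI_{Z'}\sI_P\subset\sI_Z$, we get
\[
\length Z'\geq\length Z-\length(Z\cap P)\geq M^2.
\]
So $Z'$ is the complete intersection of two general members of the moving part. As $M$
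is nef and big, $H^1(\sO(-M))=0$ by the Kawamata--Viehweg vanishing theorem. The Koszul
complex then gives $h^0(\sI_{Z'}(M))=2$, contrary to $\dim V'=3$.

\smallskip\noindent
{\bf Step 2.} {\em $Z$ determines $a$.}

Suppose that $b\in C$, and let the image of $a$ in $A$ be given by $\nu$. The curve
$L_b$ meets $\bigcup e_i$ in at most one point. Away from that point, $Z\cap L_b$ is the
divisor of $\delta_{\nu|L_b}$. The degree of this divisor is independent of $\nu$, so $Z$
determines all of it. By Lemma \ref{lem:first} (1), the linear map
$\nu\mapsto\delta_{\nu|L_b}$ is injective, so $[\nu]$ is determined. Thus in all cases
$Z$ determines the image of $a$ in $A$. If this image lies on $\beta'_i$, then
$Z\cap e_i$ determines the point $a$ over it, by Lemma \ref{lem:second}.
\end{proof}

\subsection{The quartic $F_4$ and its variety of power sums}\label{sub:VSP}~

Let $\Res(\eta,\eta')$ be the resultant of two binary quadrics. It is an irreducible
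symmetric form of bidegree $(2,2)$, and it does not vanish identically when one argument
is fixed. So its divisor on $\sH_2\times\sH_2$ is reduced. Two conics whose markings
have a common point meet, so $\Res$ divides the pull-back of $\Delta$. By Proposition
\ref{prop:Zb} (2), there is a unique symmetric bilinear form $D$ on $S^2W$ such that
\begin{equation}\label{eq:D}
\Delta(\eta w,\eta'w')=\Res(\eta,\eta')\,D(w^2,w'^2)\quad\text{on }\sH_2\times\sH_2.
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main} (2)}]
Let $b\in B$ be general and $Z_b=\{q_1,\dots,q_n\}$. For $i\neq j$, the conics
$\overline q_i$ and $\overline q_j$ meet while their markings are disjoint. Hence
$D(w_i^2,w_j^2)=0$. By Lemma \ref{lem:curves}, the marked conics meeting $\overline q_i$
form a set of dimension at most one, so $D(w_i^2,\cdot)\neq0$. Since the $w_i^2$ form a
basis, $D(w_i^2,w_i^2)\neq0$. After rescaling the $w_i$, this basis is orthonormal. Thus
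$D$ is invertible and
\begin{equation}\label{eq:sum}
D^{-1}=\sum_{i=1}^nw_i^2\otimes w_i^2=\sum_{i=1}^nw_i^4\in S^4W.
\end{equation}
We set $F_4:=D^{-1}$. It does not depend on $b$.

It remains to show that the divisor of $D$ is $\sD_2$. We have $\sU_2\subset\sZ_A$. The
fibers of $\sZ_A\to A$ are finite outside $\bigcup\beta'_i$, and those over
$\bigcup\beta'_i$ lie in one fixed curve of $\sH_2$. So the pairs of conics meeting over
a proper closed subset of $A$ form a set of dimension at most two. Hence $\sD_2$ is the
closure of the set of pairs $(q_i,q_j)$, $i\neq j$, for general $b$. We can therefore
write $D=D_1D_2$ on $\sH_2\times\sH_2$, where $D_1$ is an equation of $\sD_2$.

Let $q'\in\sH_2$ be arbitrary. Since the Picard group of $\sH_2$ is discrete, the product
$D_1(q_1,\cdot)D_2(q',\cdot)$ is a section of $\sO_{\sH_2}(2,0)$. It vanishes at
$q_2,\dots,q_n$, so it is a multiple of $D(q_1,\cdot)$ by Proposition \ref{prop:Zb} (2).
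Thus $D_2(q_1,\cdot)$ divides every $D(q',\cdot)$. These sections span the base point free
system $|\sO_{\sH_2}(2,0)|$, so $D_2$ has no zero on $q_1\times\sH_2$. The divisor of $D_2$
is then pulled back from the first factor. Being symmetric, it is empty. The uniqueness of
$D$ follows from Proposition \ref{prop:Zb} (2).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main} (4)}]
By (3) and (\ref{eq:sum}), $\Ima\Phi$ is a closed irreducible threefold in
$\VSP(F_4,n;\sH_2)$. It suffices to show that the latter has dimension at most three at
$Z_b=\{q_1,\dots,q_n\}$ for a general $b$.

Let $F_4=\sum_{i=1}^nw_i'^4$ be any decomposition with $[w'_i]\in\sH_2$. Then
$D^{-1}=\sum w_i'^2\otimes w_i'^2$ has rank $n$, so the $w_i'^2$ form an orthonormal basis
for $D$. By (\ref{eq:D}), the corresponding conics meet pairwise. Thus, after ordering the
points, $\VSP(F_4,n;\sH_2)$ lies near $Z_b$ in the image in $\sH_2^n$ of the projective
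scheme
\[
T:=\{((q'_i),(x_{ij}))\in\sH_2^n\times B^{\binom n2}\mid s'_i(x_{ij})=s'_j(x_{ij})=0\},
\]
where $x_{ij}=x_{ji}$ for $i\neq j$. By Proposition \ref{prop:Zb} (3), only one point of $T$
lies over $(q_1,\dots,q_n)$, namely the one with all $x_{ij}=b$. So it is enough to show
that the tangent space of $T$ at this point has dimension at most three.

A tangent vector consists of vectors $\dot q_i\in T_{q_i}\sH_2$ and
$v_{ij}=v_{ji}\in T_bB$ such that
\[
\dot s_i(b)+(ds_i)_b(v_{ij})=0\qquad(i\neq j).
\]
Since $Z_b$ is reduced, $\dot s_i(b)$ determines $\dot q_i$. So the $v_{ij}$ determine the
tangent vector. Let $t_i$ span $T_b\overline q_i=\ker(ds_i)_b$. Then
\begin{equation}\label{eq:v}
v_{ij}-v_{ik}\in\mC t_i.
\end{equation}
The three differences $v_{ij}-v_{ik}$, $v_{jk}-v_{ij}$ and $v_{ik}-v_{jk}$ add up to zero.
Hence $v_{ij}=v_{jk}=v_{ik}$ whenever $t_i,t_j,t_k$ are independent.

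By Proposition \ref{prop:Zb} (3), we may assume that $t_1,t_2,t_3$ is a basis. Suppose that
$v_{12}=0$. Then $v_{13}=v_{23}=0$. Every other $t_i$ forms a basis together with two of
$t_1,t_2,t_3$. So for each $i$ there is a $k$ with $v_{ik}=0$. Now (\ref{eq:v}) gives
$v_{ij}\in\mC t_i\cap\mC t_j=0$ for all $i\neq j$. Therefore $v_{12}$ embeds the tangent
space in $T_bB$.
\end{proof}

\section{The existence of balanced curves}\label{sec:exist}

The curves of \cite{TZ} are built from a general line by repeatedly attaching a general
secant line and smoothing. We check here that they are balanced, so that Theorem
\ref{thm:main} covers all of them. The method of comparing positive subbundles at a node is
a familiar one (see \cite{HH,Ra}).

\subsection{Attaching a line}~

A general line is balanced, so the following proposition suffices.

\begin{prop}
Let $C$ be a general balanced curve of degree $d\geq1$. Let $l\neq C$ be a general member of
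any one-dimensional component of the family of lines meeting $C$. Then the Hilbert scheme is
smooth at $Z:=C\cup l$, and a general deformation of $Z$ is a balanced curve of degree $d+1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:count} with $m=1$ and generic smoothness, $\varphi^{-1}(C)$ is a smooth
curve. Let $\Gamma$ be its component containing $l$. The image of $\Gamma$ in $\mP^2$ meets
the conic of special lines. The map $\varphi$ is ramified along a special line $l_0$, because
$H^0(\sN_{l_0/B}(-1))\neq0$. So $\Gamma\to C$ is ramified and has degree at least two.

Since $\mP_*\sN_{C/B}=C\times\mP^1$, the directions of the lines define a map
$\phi\colon\Gamma\to\mP^1$. If $\phi$ were constant, then the tangent line to $C$ at a general
point would be coplanar with two other lines through that point. For $d\geq2$ this contradicts
Lemma \ref{lem:count} with $m=2$ and $\dim Y=4$. For $d=1$ it is impossible because $B$ is an
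intersection of quadrics and contains no plane. Hence $\phi$ and $\Gamma\to C$ are unramified
at $l$. By the same lemma, $l$ is not special and $l\cap C$ is a single reduced point $p$.

Choose analytic coordinates $x,y,z$ at $p$ such that $C$ is the $x$-axis and the lines of
$\Gamma$ near $l$ are $\{z=0,\ x=\text{const}\}$. Use the frame of $\sN_{Z/B}$ dual to the
equations $xy,z$. We have
\[
\sN_{Z/B|C}\simeq\sO(d)\oplus\sO(d-1),\qquad\sN_{Z/B|l}\simeq\sO(1)\oplus\sO.
\]
Here $\sO(d)$ is the saturation of the subbundle $\sO(d-1)\subset\sN_{C/B}$ which passes
through $\partial_y$ at $p$. This subbundle is spanned by $\partial_y+g(x)\partial_z=(x,g(x))$,
where $g(0)=0$, and $g'(0)\neq0$ because $\phi$ is unramified. So the fiber of $\sO(d)$ at $p$
is spanned by $(1,g'(0))$. Similarly, $\sO(1)$ is the saturation of the trivial subbundle of
$\sN_{l/B}$ given by moving $l$ in $\Gamma$. That subbundle is spanned by $\partial_x=(y,0)$,
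so the fiber of $\sO(1)$ at $p$ is spanned by $(1,0)$.

These two fibers are different. Hence $H^0(\sN_{Z/B}(-\xi))=0$, where $\xi$ consists of $d$
general points of $C$ and one of $l$. Both restrictions of $\sN_{Z/B}$ are globally generated,
so $\sN_{Z/B}$ is globally generated and has no $H^1$. Thus the Hilbert scheme is smooth at
$Z$, and a general deformation $C'$ of $Z$ is a smooth rational curve. By semicontinuity,
$H^0(\sN_{C'/B}\otimes\sO_{\mP^1}(-d-1))=0$. Since $\deg\sN_{C'/B}=2d$, we conclude that
$\sN_{C'/B}\simeq\sO_{\mP^1}(d)^{\oplus2}$.
\end{proof}

\end{document}
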